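# A short proof of the Liao–Seuret theorem on approximation by orbits of Markov maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be an expanding Markov map of $[0,1]$, and let $x$ be typical for a Gibbs measure. Liao and Seuret determined the size of $\limsup B(T^nx,n^{-\delta})$ and of its complement. We give a short proof of their theorem. One first-moment computation gives all the upper bounds and the covering statement. The hardest lower bound follows by choosing a single nested sequence of intervals. We use no decay of correlations, no hitting-time theorem and no ubiquity theorem. We also treat the two critical exponents, at one of which the original statement needs a correction.

## 1. Introduction

### The theorem

Let $0=a_0<\dots<a_Q=1$ and $I_i=(a_i,a_{i+1})$. A map $T:[0,1]\to[0,1]$ is an *expanding Markov map* if:

- on each $I_i$ it is strictly monotone and has a $C^2$ extension to $\overline{I_i}$;
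- $\inf|(T^m)'|>1$ for some $m$;
- $T(I_i)$ contains every $I_j$ that it meets;
- the graph with an edge $i\to j$ whenever $I_j\subset T(I_i)$ is strongly connected.

This is the definition in [LS]; the Rényi condition listed there follows from the first two conditions. As usual, $T$ and $T'$ are read one-sidedly at the $a_i$, so invariant measures are those of the coding subshift.

Let $\phi$ be a Hölder potential, normalised to have pressure $P(\phi)=0$, and let $\mu$ be its Gibbs measure. Put $\psi=\log|T'|$, and let $\mu_0$ be the Gibbs measure of $-\psi$. For an invariant probability measure $\nu$, set
$$\alpha_\nu=\frac{-\int\phi\,d\nu}{\int\psi\,d\nu},\qquad \alpha_+=\max_\nu\alpha_\nu,\qquad \alpha_{\max}=\alpha_{\mu_0}.$$

We write $\dim$ for Hausdorff dimension, with $\dim\emptyset=0$, and $\dim\nu=\inf\{\dim E:\nu(E)>0\}$. Let
$$d=\dim\mu,\qquad d_\mu(y)=\lim_{r\to0}\frac{\log\mu(B(y,r))}{\log r},\qquad D(\beta)=\dim\{y:d_\mu(y)=\beta\}.$$
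With $s=1/\delta$ as parameter, the sets to be studied are
$$L_s=\{y\in[0,1]:|T^nx-y|<n^{-1/s}\text{ for infinitely many }n\},\qquad F_s=[0,1]\setminus L_s.$$

**Theorem A** (Liao–Seuret [LS, Theorem 1.3]). *For $\mu$-almost every $x$, the following hold for all $s>0$.*

1. *$\dim L_s$ equals $s$ if $s\le d$, equals $D(s)$ if $d<s\le\alpha_{\max}$, and equals $1$ if $s>\alpha_{\max}$.*
2. *For $s\ne\alpha_+$, $\dim F_s$ equals $1$ if $s\le\alpha_{\max}$, and equals $D(s)$ if $s>\alpha_{\max}$.*
3. *$\mathrm{Leb}(L_s)=0$ if $s<\alpha_{\max}$, and $\mathrm{Leb}(L_s)=1$ if $s>\alpha_{\max}$.*
4. *$F_s=\emptyset$ if $s>\alpha_+$.*

The statement in [LS] does not exclude $s=\alpha_+$ from item 2, although their Remark 1.4 claims only an upper bound there. That remark also leaves open the Lebesgue measure of $L_{\alpha_{\max}}$, and whether $F_{\alpha_+}$ is empty.

**Theorem B.** *For $\mu$-almost every $x$:*

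- *(a) $\mathrm{Leb}(L_{\alpha_{\max}})=1$.*
- *(b) If $D(\alpha_+)=0$, then $F_{\alpha_+}=\emptyset$. If $D(\alpha_+)>0$, then $\dim F_{\alpha_+}<D(\alpha_+)$.*

At $s=\alpha_+$ the formula of item 2 reads $\dim F_s=D(\alpha_+)$. This is so even when $\alpha_+=\alpha_{\max}$, because $D(\alpha_{\max})=1$. By (b), the formula holds exactly when $D(\alpha_+)=0$. For example, it fails for the doubling map with Lebesgue measure and $\delta=1$. **Theorems A and B therefore prove the original statement in every case in which it is true.**

### Previous work

Fan, Schmeling and Troubetzkoy [FST] treated the doubling map. The proof of the general case in [LS] uses:

- hitting-time exponents, with theorems of Galatolo and of Ornstein and Weiss;
- exponential decay of correlations and a multiple decorrelation inequality;
- two hitting lemmas, followed by a slicing by local dimension and a three-case analysis;
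- for $s\le d$, a law of the iterated logarithm and the ubiquity theorem of Barral and Seuret [BS].

Later papers reprove parts of item 1 in greater generality. Persson and Rams [PR] and Persson [P] use energy methods in the range $s\le d$, under additional restrictions. Daviaud [D] obtains that whole range for exact-dimensional measures with summable mixing. He also treats $s>d$, using the coarse-spectrum arguments of Seuret [S] and of Ekström and Persson [EP] for random coverings.

The ubiquity theorem can now be replaced by the mass transference principles of Daviaud (see [AD, §10.2]) or He [H2]. Bárány, Koivusalo and Troscheit [BKT] solve a related problem on self-similar sets. I know of no proof of all four items other than [LS].

### What is new

**One estimate gives every upper bound.** Up to logarithms, the quantity $(N\mu(C))^q$ bounds the probability of hitting a cylinder $C$ in $N$ steps when $0\le q\le1$. It bounds the probability of missing $C$ when $q\le0$. Summing over $C$ gives the upper bounds in items 1 and 2, together with item 4. First moments were used for the covered set in [EP, D]. The exponent $q$ removes the slicing by local dimension and handles the complement at the same time.

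**The transference step has a very short proof.** The statement of Proposition 6 is of a known type [BS, AD], and Lemma 5 is a bound on Daviaud's "essential content". Proving transference through Hausdorff content, without a Cantor measure, is an idea of Eriksson-Bique [EB]; see also [H1]. The new step is to place the weight of each covering interval at its endpoints, and to differentiate the resulting measure with respect to $\mu$.

**No mixing is used.** The proof thus includes periodic transition graphs. The definition allows these, but decay of correlations fails for them.

To my knowledge Theorem B is also new. The use of auxiliary Gibbs measures and Fubini's theorem in Proposition 4 follows [FST, LS].

Sections 3–5 contain the whole proof of Theorem A. They use only the classical facts in Section 2 and the differentiation theorem for measures on the line.

## 2. Classical background

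We write $A\ll B$ if $A\le KB$, where $K$ depends only on $T$, $\phi$ and fixed parameters such as $s,q,t$. We write $A\asymp B$ if $A\ll B\ll A$. Probabilities $\mathbb P$ and expectations $\mathbb E$ refer to $x$ distributed according to $\mu$.

**Cylinders.** A *cylinder of generation $n+1$* is a nonempty set $C=I_{i_0}\cap T^{-1}I_{i_1}\cap\dots\cap T^{-n}I_{i_n}$. It is an open interval, and $T^n$ maps it diffeomorphically onto $I_{i_n}$. Bounded distortion and the Gibbs property say that
$$|U|\asymp|C|\,|T^nU|,\qquad \mu(E)\asymp\mu(C)\,\mu(T^nE)\tag{1}$$
for intervals $U\subset C$ and Borel sets $E\subset C$. Moreover $\mu(C)>0$, and $|C|,\mu(C)\ll\lambda^n$ for some $\lambda<1$.

Gibbs measures have no atoms. We therefore discard the countably many $x$ whose orbit contains some $a_i$. No points $y$ are discarded.

For $0<r<1$, the *$r$-cells* are the maximal cylinders of length less than $r$. They are disjoint and their closures cover $[0,1]$. They have length $\asymp r$, by (1), and generation $\ll1+\log(1/r)$.

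**The multifractal formalism.** Define $\eta(q)$ by $P(q\phi-\eta(q)\psi)=0$. Let $\mu_q$ be the Gibbs measure of this potential, and put $\alpha(q)=\alpha_{\mu_q}$. Then $\eta(0)=1$, $\eta(1)=0$, $\mu_1=\mu$, and $\mu_0$ is equivalent to Lebesgue measure. The Gibbs property gives $\mu_q(C)\asymp\mu(C)^q|C|^{\eta(q)}$, so
$$\sum_{r\text{-cells }C}\mu(C)^q\asymp r^{-\eta(q)}.\tag{2}$$

The following facts are classical; see [PW, PU]. They are often stated for mixing maps only, so the appendix derives them in our setting.

- **(M1)** The functions $\eta$ and $\alpha$ are continuous, and $\alpha$ is constant or strictly decreasing. Also $\alpha(1)=d>0$, $\alpha(0)=\alpha_{\max}$, and $\alpha(q)\to\alpha_+$ as $q\to-\infty$.
- **(M2)** For $\mu_q$-almost every $y$, $d_\mu(y)=\alpha(q)$. Moreover $\dim\mu_q=\eta(q)+q\alpha(q)=D(\alpha(q))$.
- **(M3)** No point has $d_\mu(y)=\beta$ with $\beta>\alpha_+$, and $D(\alpha_+)=\inf_{q\le0}(\eta(q)+q\alpha_+)$.

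## 3. Hit cells and missed cells

**Lemma 1.** *There is $c\in(0,1)$ such that, for every $n\ge1$, every union $A$ of cylinders of generation $n$ and every Borel set $E$,*
$$\mu\Big(A\cap\bigcup_{j=n}^{n+Q-1}T^{-j}E\Big)\ge c\,\mu(A)\,\mu(E).$$

*Proof.* We may assume that $A$ is a single cylinder and, at the cost of a factor $Q$, that $E$ lies in a single $I_i$. By strong connectivity, for some $j\in[n,n+Q-1]$ there is a cylinder $A'\subset A$ of generation $j+1$ with $T^jA'=I_i$. By (1), $\mu(A')\asymp\mu(A)$ and $\mu(A'\cap T^{-j}E)\asymp\mu(A')\mu(E)$. ∎

Fix $s>0$, and let $N$ run through $2,4,8,\dots$. Put $r_N=\frac12(2N)^{-1/s}$, and let $\mathcal C_N$ be the family of $r_N$-cells. Call $C\in\mathcal C_N$ *hit* if $T^nx\in C$ for some $n\in[N,2N)$, and *missed* otherwise. For these $n$ we have $2r_N<n^{-1/s}\ll r_N$. Hence:

- **(L)** If $y\in L_s$, then for infinitely many $N$ the point $y$ is within $O(r_N)$ of a hit cell of $\mathcal C_N$.
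- **(F)** If $y\in F_s$, then for all large $N$ every cell of $\mathcal C_N$ that meets $B(y,r_N)$ is missed.

**Lemma 2.** *For $C\in\mathcal C_N$,*
$$\mathbb P(C\text{ is hit})\le(N\mu(C))^q\quad(0\le q\le1),\qquad \mathbb P(C\text{ is missed})\ll\Big(\frac{N\mu(C)}{\log N}\Big)^q\quad(q\le0).$$

*Proof.* By invariance, the first probability is at most $\min(1,N\mu(C))\le(N\mu(C))^q$.

For the second, let $g$ be the generation of $C$ and put $\ell=g+Q\ll\log N$. Consider the events $G_n=\bigcup_{j=n}^{n+Q-1}T^{-j}C$ for the first $\lfloor N/\ell\rfloor$ terms of the sequence $n=N,N+\ell,N+2\ell,\dots$. Each $G_n$ implies that $C$ is hit, and is a union of cylinders of generation $n+\ell$.

By Lemma 1, each $G_n$ has conditional probability at least $c\mu(C)$, given that the earlier ones fail. Thus
$$\mathbb P(C\text{ is missed})\le(1-c\mu(C))^{\lfloor N/\ell\rfloor}\le\exp\big(1-cN\mu(C)/\ell\big).$$
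Finally, $e^{-u}\ll u^q$ on $(0,\infty)$ when $q\le0$. ∎

Let $\mathcal H^t$ denote Hausdorff measure. Since $\mathcal H^0$ is counting measure, $\mathcal H^0(E)=0$ means $E=\emptyset$.

**Proposition 3** (all upper bounds). *Fix $s$, $q$ and $t\ge0$ with $t>\eta(q)+qs$. Almost surely, $\mathcal H^t(L_s)=0$ if $0\le q\le1$, and $\mathcal H^t(F_s)=0$ if $q\le0$.*

*Proof.* Let $Z_N$ count the hit cells of $\mathcal C_N$ in the first case, and the missed cells in the second. By Lemma 2, (2) and $N\asymp r_N^{-s}$,
$$\mathbb EZ_N\ll(\log N)^{|q|}N^q\sum_{C\in\mathcal C_N}\mu(C)^q\ll(\log N)^{|q|}\,r_N^{-\eta(q)-qs}.$$
So $\sum_NZ_Nr_N^t$ has finite mean and is almost surely finite.

By (L) or (F), every point of the set in question lies, for infinitely many $N$, in one of $Z_N$ intervals of length $O(r_N)$. This proves the claim for $t>0$. If $t=0$, then $Z_N=0$ for all large $N$, and the set is empty. ∎

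**Proposition 4** (typical points). *Fix $s$ and $q$. Almost surely, $\mu_q(L_s)=1$ if $\alpha(q)<s$, and $\mu_q(F_s)=1$ if $\alpha(q)>s$.*

*Proof.* By (M2) and Fubini's theorem, it suffices to treat a fixed point $y$ with $d_\mu(y)=\beta:=\alpha(q)$.

If $\beta>s$, then $\sum_n\mu(B(y,n^{-1/s}))<\infty$. By invariance and the Borel–Cantelli lemma, $y\in F_s$ almost surely.

Let $\beta<s$. Boundedly many cells of $\mathcal C_N$ meet $B(y,r_N)$, so one of them has measure $\gg\mu(B(y,r_N))=N^{-\beta/s+o(1)}$. By Lemma 2 with exponent $-1$, this cell is missed with probability at most $N^{\beta/s-1+o(1)}$. These bounds are summable over the powers of two. By Borel–Cantelli and (F), $y\in L_s$ almost surely. ∎

## 4. Shrinking the balls

This section is deterministic. It uses (1) and the fact that $d_\mu(y)=d$ for $\mu$-almost every $y$.

**Lemma 5.** *For $0<t<d$ there is $c_t>0$ with the following property. If countably many intervals $U_j$ cover $\mu$-almost all of an interval $J\subset[0,1]$, then $\sum_j|U_j|^t\ge c_t|J|^t$.*

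*Proof.* First let $J=I_i$. Since $t<d$, there are a constant $K$ and a set $G\subset I_i$ of positive measure such that $\mu(B(y,\rho))\le K\rho^t$ for all $y\in G$ and $\rho>0$. Every $U_j$ that meets $G$ has measure at most $K(2|U_j|)^t$. Hence $\sum_j|U_j|^t\ge\mu(G)/(2^tK)$.

A general interval $J$ contains a $(|J|/2)$-cell $C$, of generation $n+1$ say. By (1), the intervals $T^n(U_j\cap C)$ have length $\ll|U_j|/|J|$ and cover $\mu$-almost all of $T^nC$. Since $T^nC$ is one of the $I_i$, the first case applies. ∎

**Proposition 6** (transference). *Let $x_n\in[0,1]$, $0<\rho_n\to0$ and $0<\theta<1$. If $\mu(\limsup B(x_n,\rho_n^\theta))=1$, then the set $L=[0,1]\cap\limsup B(x_n,\rho_n)$ has dimension at least $\theta d$.*

*Proof.* Fix $0<t<\theta d$. Let $(U_j)$ be any countable family of nonempty open intervals with $\sum_j|U_j|^t<c_t$. We shall find a point of $L$ outside $U=\bigcup_jU_j$. This gives $\mathcal H^t(L)>0$, which suffices.

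For an interval $J$, put
$$w(J)=\sum_{j:\ U_j\cap J\ne\emptyset}|U_j|^t.$$
Let $\sigma$ be the finite measure obtained by placing a mass $|U_j|^t$ at each endpoint of each $U_j$. If $y\notin U$, then every $U_j$ that meets $B(y,\rho)$ has an endpoint in that ball. So $w(B(y,\rho))\le\sigma(B(y,\rho))$.

By the differentiation theorem for Radon measures [M, Theorem 2.12], the ratio $\sigma(\overline B(y,\rho))/\mu(\overline B(y,\rho))$ has a finite limit as $\rho\to0$, for $\mu$-almost every $y$. Since $t/\theta<d$, it follows that
$$w(B(y,\rho))=o(\rho^{t/\theta})\qquad\text{for $\mu$-almost every }y\notin U.\tag{3}$$

Call a closed interval $J\subset[0,1]$ *light* if $w(J)<c_t|J|^t$. The interval $[0,1]$ is light.

Let $J$ be light. Lemma 5, applied to those $U_j$ that meet $J$, gives $\mu(J\setminus U)>0$. So there is a point $y$ in the interior of $J$ that satisfies the estimate (3) and has $|y-x_n|<\rho_n^\theta$ for infinitely many $n$. For large such $n$, the interval $J'=[x_n-\rho_n/2,\,x_n+\rho_n/2]$ satisfies
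$$J'\subset B(y,2\rho_n^\theta)\subset J,\qquad w(J')\le w(B(y,2\rho_n^\theta))=o(\rho_n^t)=o(|J'|^t).$$
Thus, for arbitrarily large $n$, there is a light interval of length $\rho_n$ inside $J\cap B(x_n,\rho_n)$.

Iterating with increasing indices $n$ gives light intervals $J_1\supset J_2\supset\cdots$ that shrink to a point $z\in L$. If $z$ belonged to some $U_j$, then $0<|U_j|^t\le w(J_k)<c_t|J_k|^t$ for every $k$. This is impossible, so $z\notin U$. ∎

## 5. Proof of Theorem A

Take $x$ for which Propositions 3 and 4 hold for all rational $s,q,t$. The set $L_s$ increases with $s$, the set $F_s$ decreases, and $\eta$ is continuous. So, for this $x$, Proposition 3 holds for all real parameters, and Proposition 4 holds for all real $s$ and rational $q$.

**Item 3** is Proposition 4 with $q=0$. It also gives item 1 for $s>\alpha_{\max}$ and item 2 for $s<\alpha_{\max}$.

**Item 4.** Let $s>\alpha_+$. For $q<0$, (M2) gives
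$$\eta(q)+qs=\dim\mu_q+q(s-\alpha(q))\le1+q(s-\alpha_+).$$
This is negative when $|q|$ is large, so Proposition 3 with $t=0$ gives $F_s=\emptyset$. By (M3), item 2 follows for $s>\alpha_+$.

**Item 1 for $s\le d$.** Proposition 3 with $q=1$ gives $\dim L_s\le s$. For $s'>d$, Proposition 4 with $q=1$ gives $\mu(L_{s'})=1$. Apply Proposition 6 with $x_n=T^nx$, $\rho_n=n^{-1/s}$ and $\theta=s/s'$. It gives $\dim L_s\ge sd/s'$. Let $s'\downarrow d$.

**Item 1 for $d<s\le\alpha_{\max}$.** Here $\alpha$ is strictly decreasing, and $s=\alpha(p)$ for some $p\in[0,1)$. Proposition 3 gives $\dim L_s\le\eta(p)+ps=D(s)$. For rational $q>p$, Proposition 4 gives $\dim L_s\ge\dim\mu_q$. As $q\downarrow p$, this bound tends to $D(s)$.

**Item 2 for $\alpha_{\max}\le s<\alpha_+$.** Again $\alpha$ is strictly decreasing, and now $s=\alpha(p)$ with $p\le0$. Proposition 3 gives $\dim F_s\le D(s)$. For rational $q<p$, Proposition 4 gives $\dim F_s\ge\dim\mu_q$, which tends to $D(s)$ as $q\uparrow p$. Since $D(\alpha_{\max})=\eta(0)=1$, this completes the proof. ∎

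## 6. The critical exponents: proof of Theorem B

Here we must remove the logarithm from the missing estimate.

Let $C$ be a cylinder and $j\ge0$. The cylinders $A$ of generation $j+1$ that meet $C$ have total measure $\ll\lambda^j+\mu(C)$: either one of them contains $C$, or all are contained in $C$. Each satisfies $\mu(A\cap T^{-j}C)\ll\mu(A)\mu(C)$ by (1). Hence
$$\mu(C\cap T^{-j}C)\ll(\lambda^j+\mu(C))\,\mu(C).$$
So $Y=\sum_{0\le j<M}1_C\circ T^j$ has $\mathbb EY=M\mu(C)$ and $\mathbb EY^2\ll\mathbb EY+(\mathbb EY)^2$. By the Cauchy–Schwarz inequality,
$$\mathbb P(Y>0)\gg\min(1,M\mu(C)).$$

For $N\ge2Q$ and $C\in\mathcal C_N$, apply Lemma 1 with $n=N$, $M=N-Q$ and $E=\{Y>0\}$. It shows that, conditionally on any union of cylinders of generation $N$, the cell $C$ is hit with probability $\gg\min(1,N\mu(C))$.

Whether $C$ is hit is determined by the first $2N+O(\log N)$ symbols of $x$. This number is at most $4N$ for large $N$. Conditioning successively, we obtain $c'>0$ and $k_0$ such that
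$$\mathbb P(C_l,\dots,C_m\text{ are all missed})\le\exp\Big(-c'\sum_{k=l}^m\min\big(1,4^k\mu(C_k)\big)\Big)\tag{4}$$
for all $m\ge l\ge k_0$ and all cells $C_k\in\mathcal C_{4^k}$.

Put $f=\phi+s\psi$ and $S_gf=\sum_{0\le j<g}f\circ T^j$. If $C\in\mathcal C_N$ has generation $g$, the Gibbs property and bounded distortion give
$$N\mu(C)\asymp\mu(C)|C|^{-s}\asymp e^{S_gf(y)}\qquad(y\in C).\tag{5}$$

**Proof of (a).** Let $s=\alpha_{\max}$, so that $\int f\,d\mu_0=0$. Atkinson's theorem [A] states that, in an ergodic probability-preserving system, an integrable function $f$ of mean zero satisfies $\liminf_n|S_nf|=0$ almost everywhere. Fix a $\mu_0$-typical $y$, and let $C_k\in\mathcal C_{4^k}$ be the cell containing $y$.

Since $|C_{k+1}|\asymp|C_k|$, the generations of the $C_k$ tend to infinity with bounded gaps, by (1). As $f$ is bounded, (5) shows that $4^k\mu(C_k)$ does not tend to zero. The sum in (4) therefore diverges as $m\to\infty$, for every $l$. So almost surely infinitely many $C_k$ are hit, and $y\in L_s$ by (F). Fubini's theorem gives $\mu_0(L_s)=1$ almost surely. ∎

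**Proof of (b).** Let $s=\alpha_+$. Then $\int f\,d\nu\ge0$ for every invariant $\nu$, so $f$ has nonnegative sum along every periodic orbit of the subshift. The word defining a cylinder of generation $g$ extends to a cycle of length between $g$ and $g+Q$. Since $f$ is Hölder, $S_gf$ is bounded below uniformly in $g$.

By (5), $N\mu(C)\gg1$ for all $C\in\mathcal C_N$. Hence there is $\kappa>0$, independent of $l$, such that the right side of (4) is $\ll_l r_N^{2\kappa}$, where $N=4^m$.

Fix $l\ge k_0$. For $N=4^m$ with $m\ge l$, call $C\in\mathcal C_N$ a *survivor* if the cells of $\mathcal C_{4^l},\dots,\mathcal C_{4^m}$ that contain it are all missed. Let $q\le0$. Take the geometric mean of the bound just obtained and the bound of Lemma 2 with exponent $2q$. This gives
$$\mathbb P(C\text{ is a survivor})\ll_l r_N^{\kappa}\Big(\frac{N\mu(C)}{\log N}\Big)^q.$$
By (2), the expected number of survivors in $\mathcal C_N$ is $\ll_l(\log N)^{|q|}r_N^{\kappa-\eta(q)-qs}$.

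By (F), for each $y\in F_s$ there is an $l$ such that $y$ lies in the closure of a survivor for every $m\ge l$. Argue as in Proposition 3 and take the union over $l$. We get $\mathcal H^t(F_s)=0$ almost surely whenever $t\ge0$ and $t>\eta(q)+qs-\kappa$.

The constant $\kappa$ does not depend on $q$. By (M3), the conclusion therefore holds for every $t\ge0$ with $t>D(\alpha_+)-\kappa$. If $D(\alpha_+)=0$, take $t=0$. Otherwise take such a $t$ smaller than $D(\alpha_+)$. ∎

## Appendix. The classical facts

Nothing here is new. We derive Section 2 from the thermodynamic formalism for an irreducible subshift of finite type [PU, R], in the following form.

Each Hölder function $f$ has an ergodic invariant Gibbs measure $\nu_f$, with $\nu_f(C)\asymp\exp(S_nf-nP(f))$ on cylinders of generation $n$. One has $P(f)=\max_\nu(h_\nu+\int f\,d\nu)$, where $h_\nu$ is entropy, and $\nu_f$ attains the maximum. Pressure is real-analytic on finite-dimensional spaces of Hölder functions, with derivative $g\mapsto\int g\,d\nu_f$ at $f$. Entropy is upper semicontinuous.

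**Cylinders.** Expansion and bounded distortion give the statements about lengths, and $|C|\asymp e^{-S_n\psi}$ in generation $n$. Thus $P(-\psi)=0$ and $\mu_0\asymp\mathrm{Leb}$. The Gibbs property gives the second part of (1) when $E$ is a cylinder.

By expansion, there is an $m$ such that every cylinder contains at least two cylinders $m$ generations later. Each of these carries a proportion of its mass that is bounded below. Hence Gibbs measures of cylinders decay exponentially, and there are no atoms. Up to a countable set, an open set is a disjoint union of cylinders. So (1) extends to open sets, and then to Borel sets by regularity.

**The functions $\eta$ and $\alpha$.** The exponent $\chi_\nu=\int\psi\,d\nu$ is bounded below by a positive constant. The variational principle gives
$$\eta(q)=\max_\nu\big(h_\nu/\chi_\nu-q\alpha_\nu\big),$$
with the maximum attained at $\mu_q$. So $\eta$ is convex. By the implicit function theorem it is analytic, with $\eta'=-\alpha$. Hence $\alpha$ is constant or strictly decreasing. It is positive because $\mu(C)$ decays exponentially.

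Since $\eta(0)=1$, we have $0\le h_\nu/\chi_\nu\le1$. Therefore
$$|q|\alpha_+\le\eta(q)\le1+|q|\alpha(q)\qquad(q\le0),\tag{6}$$
and so $\alpha(q)\to\alpha_+$ as $q\to-\infty$.

**Local dimensions.** Let $\nu$ be ergodic and non-atomic. Let $y$ be $\nu$-typical, and let $C_n$ be its cylinder of generation $n$. By the Birkhoff and Shannon–McMillan–Breiman theorems, $|C_n|$, $\mu(C_n)$ and $\nu(C_n)$ have exponential decay rates $\chi_\nu$, $-\int\phi\,d\nu$ and $h_\nu$.

For small $\varepsilon>0$, the times $n_k$ at which $T^{n_k}y$ is at distance at least $\varepsilon$ from every $a_i$ have positive density. Thus $n_{k+1}/n_k\to1$. By (1), the cylinders $C=C_{n_k+1}$ satisfy $B(y,c_\varepsilon|C|)\subset C\subset B(y,|C|)$ for some $c_\varepsilon>0$. Balls and cylinders therefore give the same limits:
$$d_\mu(y)=\alpha_\nu,\qquad d_\nu(y)=h_\nu/\chi_\nu.$$
Consequently
$$D(\alpha_\nu)\ge\dim\nu=h_\nu/\chi_\nu.\tag{7}$$
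For $\nu=\mu_q$ the last ratio is $\eta(q)+q\alpha(q)$. Taking $q=1$ gives $d=\alpha(1)$, which completes (M1).

**The upper bound for $D$.** Suppose $d_\mu(y)=\beta$. The ball $B(y,r)$ contains an $r$-cell, whose mass is at most $r^{\beta+o(1)}$. It also meets an $r$-cell of mass at least $r^{\beta+o(1)}$. So, for any real $q$, any $\varepsilon>0$ and all small $r$, it meets an $r$-cell with $\mu(C)^q\ge r^{q\beta+\varepsilon}$.

By (2), there are $\ll r^{-\eta(q)-q\beta-\varepsilon}$ such cells. Hence $\{d_\mu=\beta\}$ is empty if $\eta(q)+q\beta<0$, and otherwise has dimension at most $\eta(q)+q\beta$. With (7) this proves (M2). With (6) it proves the first part of (M3).

**The endpoint.** Let $b=\inf_{q\le0}(\eta(q)+q\alpha_+)$. By (6), $b\ge0$, and we have just shown that $D(\alpha_+)\le b$.

Suppose $b>0$. For $q\le0$ we have $h_{\mu_q}/\chi_{\mu_q}=\eta(q)+q\alpha(q)\ge b$. A weak limit point $\nu$ of $\mu_q$ as $q\to-\infty$ therefore satisfies $\alpha_\nu=\alpha_+$ and $h_\nu\ge b\chi_\nu$. By maximality, almost every ergodic component of $\nu$ has ratio $\alpha_+$. At least one such component also satisfies $h\ge b\chi$. It has positive entropy, so it is non-atomic, and (7) gives $D(\alpha_+)\ge b$. This completes (M3). ∎

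## References

[A] G. Atkinson, *Recurrence of co-cycles and random walks*, J. London Math. Soc. (2) 13 (1976).

[AD] D. Allen and E. Daviaud, *A survey of recent extensions and generalisations of the Mass Transference Principle*, arXiv:2306.15535.

[BKT] B. Bárány, H. Koivusalo and S. Troscheit, *Dynamical covering sets in self-similar sets*, arXiv:2506.18447.

[BS] J. Barral and S. Seuret, *Heterogeneous ubiquitous systems in $\mathbb R^d$ and Hausdorff dimension*, Bull. Braz. Math. Soc. 38 (2007).

[D] E. Daviaud, *Hausdorff dimension of dynamical Diophantine approximation associated with ergodic mixing systems*, Adv. Math. 482 (2025), 110621.

[EB] S. Eriksson-Bique, *A new Hausdorff content bound for limsup sets*, Adv. Math. 445 (2024).

[EP] F. Ekström and T. Persson, *Hausdorff dimension of random limsup sets*, J. London Math. Soc. 98 (2018).

[FST] A.-H. Fan, J. Schmeling and S. Troubetzkoy, *A multifractal mass transference principle for Gibbs measures with applications to dynamical Diophantine approximation*, Proc. London Math. Soc. 107 (2013).

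[H1] Y. He, *A unified approach to mass transference principle and large intersection property*, arXiv:2402.00513.

[H2] Y. He, *A dimensional mass transference principle from balls to open sets and applications to dynamical Diophantine approximation*, arXiv:2508.03359.

[LS] L. Liao and S. Seuret, *Diophantine approximation by orbits of expanding Markov maps*, Ergodic Theory Dynam. Systems 33 (2013). Statements and numbering refer to arXiv:1111.1081.

[M] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[P] T. Persson, *Inhomogeneous potentials, Hausdorff dimension and shrinking targets*, Ann. H. Lebesgue 2 (2019).

[PR] T. Persson and M. Rams, *On shrinking targets for piecewise expanding interval maps*, Ergodic Theory Dynam. Systems 37 (2017).

[PU] F. Przytycki and M. Urbański, *Conformal Fractals: Ergodic Theory Methods*, Cambridge University Press, 2010.

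[PW] Y. Pesin and H. Weiss, *The multifractal analysis of Gibbs measures: motivation, mathematical foundation, and examples*, Chaos 7 (1997).

[R] D. Ruelle, *Thermodynamic Formalism*, 2nd ed., Cambridge University Press, 2004.

[S] S. Seuret, *Inhomogeneous random coverings of topological Markov shifts*, Math. Proc. Cambridge Philos. Soc. 165 (2018).
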